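# A one-token proof of the Szykuła–Vorel bound for Eulerian automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szykuła and Vorel constructed $N$-state Eulerian automata whose shortest reset words have length exactly $(N^2-3)/2$. We give a short, self-contained proof of their theorem. After a change of coordinates, a reset word gathers tokens on a cycle. The exact lower bound comes from following one token and summing one triangle inequality.

## 1. Background and statement

A *reset word* of a complete deterministic automaton is a word that sends all states to the same state. The *reset threshold* is the least length of such a word. An automaton is *Eulerian* if it is strongly connected and every state has as many incoming transitions as there are letters. We write $q\cdot u$ for the state reached from $q$ by reading the word $u$.

Kari [3] proved that an $N$-state Eulerian automaton with a reset word has reset threshold at most $N^2-3N+3$. Gusev [2] gave binary examples with threshold $(N^2-3N+4)/2$ for odd $N$. Szykuła and Vorel [5] gave four-letter examples with threshold $(N^2-3)/2$ for $N=4m+1$, $m\ge1$. The recent surveys [4] and [6, item A6] still list theirs as the best known lower bound.

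Their automaton, which we denote by $\mathcal A(N)$, has state set $\mathbb Z_N$ and letters $\alpha,\beta,\omega_0,\omega_1$. The first two letters are the reflections

$$q\cdot\alpha=-1-q,\qquad q\cdot\beta=1-q.$$

The letter $\omega_0$ sends $1$ to $0$, the letter $\omega_1$ sends $0$ to $1$, and each fixes all other states.

**Theorem.** *Let $N=2M+1\ge3$. The automaton $\mathcal A(N)$ is Eulerian. Each of its reset words contains*

- *at least $2M$ letters from $\{\omega_0,\omega_1\}$, and*
- *at least $2M^2-1$ letters from $\{\alpha,\beta\}$.*

*Some reset word attains both bounds. Hence the reset threshold is*

$$2M^2+2M-1=\frac{N^2-3}{2}.$$

The last assertion, for $M=2m$, is the main theorem of [5].

**What is new.** The contribution is the proof of the lower bound. The only earlier proof I know is the one in [5], which uses eleven lemmas. It shows by an exchange argument that some shortest reset word is "greedy", and traces four families of subsets backwards along a candidate word. It then verifies that the candidate is greedy and excludes every deviation from it by a case analysis.

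The proof below needs none of these steps and uses no outside result. It applies directly to an arbitrary reset word, and so gives the two separate letter counts, which refine the statement in [5]. It also treats all odd $N\ge3$ at once.

The automaton is due to [5], and so, up to a small rewriting, is the optimal word. Token games are a standard device in this subject; for example, Ananichev, Volkov and Zaks [1] used one to prove lower bounds for other automata.

## 2. Proof of the theorem

The word $\alpha\beta$ acts as $q\mapsto q+2$ and $N$ is odd, so $\mathcal A(N)$ is strongly connected. Each state has one incoming $\alpha$-transition, one incoming $\beta$-transition, and two incoming transitions under $\omega_0$ and $\omega_1$ together. Thus $\mathcal A(N)$ is Eulerian.

### 2.1. A walker and tokens

Label the edges of the integer line alternately, giving $\{2k-1,2k\}$ the label $\alpha$ and $\{2k,2k+1\}$ the label $\beta$. As a word is read, a *walker* moves on this line. It starts at $0$, crosses the incident edge with the matching label on reading $\alpha$ or $\beta$, and stays in place on reading $\omega_0$ or $\omega_1$.

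For $z\in\mathbb Z$, define a permutation of $\mathbb Z_N$ by

$$f_z(x)=(-1)^z(x-z).$$

For even $z$ we have $f_z(x)\cdot\alpha=z-1-x=f_{z-1}(x)$ and $f_z(x)\cdot\beta=z+1-x=f_{z+1}(x)$. Since $\alpha$ and $\beta$ are involutions, it follows that

$$f_z(x)\cdot a=f_{z'}(x)\quad\text{whenever the edge }\{z,z'\}\text{ has label }a. \tag{1}$$

Now take the cycle with vertex set $\mathbb Z_N$ and edges $e_c=\{c,c+1\}$, indexed modulo $N$. Give each state $q$ a *token*. When a prefix $u$ has been read and the walker is at $z$, this token lies on the vertex $f_z^{-1}(q\cdot u)$. Initially there is one token on each vertex. A word is a reset word exactly when it gathers all tokens on one vertex.

The tokens obey two rules.

- By (1), the letters $\alpha$ and $\beta$ move no token.
- Suppose $\omega_0$ or $\omega_1$ is read with the walker at $z\in\{2k,2k+1\}$. Since $f_z^{-1}(\{0,1\})=e_{2k}$, the tokens on one end of $e_{2k}$, if any, move to its other end. No other token moves. We say that the letter *fires* the edge $e_{2k}$.

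### 2.2. The lower bound

Fix any reset word. A firing reduces the number of occupied vertices by at most one. So the word has at least $N-1=2M$ letters from $\{\omega_0,\omega_1\}$.

Consider the firing that first gathers all tokens on one vertex, and let $e$ be its edge. Just before this firing, every token lies on an end of $e$. Deleting the edge $e$ from the cycle leaves a path with $2M$ edges. **Follow the token that starts at the midpoint of this path.**

By the time this token first reaches an end of the path, it has crossed all $M$ edges of one half. Its first crossings of these edges occur in order, from the midpoint outwards. Together with the gathering firing of $e$, this gives firings of $M+1$ consecutive edges

$$e_c,\ e_{c+1},\ \dots,\ e_{c+M},$$

which occur in this order or in the reverse order.

Write the walker's position at the chosen firing of $e_{c+i}$ as $z_i=2k_i+s_i$, where $s_i\in\{0,1\}$. Then $2k_i\equiv c+i\pmod N$. So for $1\le i\le M$ the integer $2k_i-2k_{i-1}-1$ is divisible by $N$. It is odd, hence nonzero. Since $1+s_i-s_{i-1}\ge0$, the triangle inequality gives

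$$
\begin{aligned}
N\le|2k_i-2k_{i-1}-1|&=\bigl|(z_i-z_{i-1})-(1+s_i-s_{i-1})\bigr|\\
&\le|z_i-z_{i-1}|+1+s_i-s_{i-1}.
\end{aligned}\tag{2}
$$

The walker visits $z_0,\dots,z_M$ in this order or in the reverse order. Summing (2), we find that its number of steps is at least

$$\sum_{i=1}^{M}|z_i-z_{i-1}|\ \ge\ M(N-1)-(s_M-s_0)\ \ge\ 2M^2-1.$$

Each step is a letter from $\{\alpha,\beta\}$, so both lower bounds are proved.

### 2.3. A word attaining both bounds

For $1\le j\le N-1$, exactly one of the integers $j$ and $j-N$ is odd. Let $r_j$ be the word labelling the direct path from $0$ to that integer. By (1),

$$q\cdot r_j=j-q.$$

The length of $r_j$ is $j$ for odd $j$, and $N-j$ for even $j$. So the lengths of $r_1,\dots,r_{N-1}$ take each of the values $1,3,\dots,2M-1$ twice, and their sum is $2M^2$.

The letter $\omega_1$ maps $\mathbb Z_N$ onto $\{1,\dots,N-1\}$, and for $2\le j\le N-1$,

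$$\{1,\dots,j\}\xrightarrow{\ r_j\ }\{0,\dots,j-1\}\xrightarrow{\ \omega_1\ }\{1,\dots,j-1\}.$$

Therefore

$$W=\omega_1\,(r_{N-1}\omega_1)(r_{N-2}\omega_1)\cdots(r_2\omega_1)$$

sends every state to $1$. It has $2M$ letters $\omega_1$ and $2M^2-|r_1|=2M^2-1$ letters from $\{\alpha,\beta\}$. This completes the proof. ∎

## 3. Remarks

**An example.** For $N=5$ we have $W=\omega_1\,\alpha\,\omega_1\,\beta\alpha\beta\,\omega_1\,\alpha\beta\alpha\,\omega_1$, of length $11$. The four firings occur with the walker at $0,-1,-4,-7$, and their edges are $e_0,e_3,e_1,e_2$. The token followed in Section 2.2 starts at vertex $0$, opposite $e_2$. It selects the firings of $e_0,e_1,e_2$, so $(z_0,z_1,z_2)=(0,-4,-7)$. Both instances of (2) are equalities.

**The original word.** The word $W$ is obtained from the reset word in [5] by replacing each factor $\beta\omega_0$ with $\omega_1\beta$, which has the same action, and changing the last letter to $\omega_1$.

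**Extending words.** Szykuła and Vorel also observe that a shortest word sending at least three states into $\{0,1\}$ has length $N-1$. This too follows from (2).

The word $\omega_1r_2$ has length $N-1$ and sends $0,1,2$ into $\{0,1\}$. Conversely, suppose $u$ sends three states into $\{0,1\}$. The last letter of $u\omega_1$ then fires an edge $e$ whose ends carry at least three tokens. One of these tokens started outside $e$, so some letter of $u$ fired an edge adjacent to $e$. Inequality (2) holds for any two firings of adjacent edges, and shows that the walker takes at least $N-2$ steps between them. Counting also the earlier firing, we get $|u|\ge N-1$.
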